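\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\VV{\mathcal V}
\def\CC{\mathcal C_{p,\nu}}
\def\RR{\mathcal R}
\def\Xup{X_{\uparrow}}
\numberwithin{equation}{section}

\begin{document}

\title{Sobolev algebras and isocapacitary inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp condition is given for a Sobolev space, built upon a rearrangement-invariant norm on an irregular domain, to be a Banach algebra. The domain enters through an arbitrary non-decreasing lower bound for its $p$-isocapacitary function. The case $p=1$ yields the isoperimetric criterion of Cianchi, Pick and Slav\'ikov\'a, and removes the additional hypothesis from its necessity part. For $p>1$ the condition applies to domains whose isoperimetric function decays arbitrarily fast. Apart from certain borderline norms, we also find the exact threshold up to which the algebra property is equivalent, on each single domain, to the embedding into $L^\infty$.
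\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

The product of two functions from the Sobolev space $W^{m,p}(\Omega)$ may fall outside that space. If $\Omega$ is a bounded Lipschitz domain in $\R^n$, unbounded functions are the only obstruction: $W^{m,p}(\Omega)$ is a Banach algebra exactly when it is embedded into $L^\infty(\Omega)$. See \cite{AF,MS}, and \cite{Ci} for Orlicz--Sobolev spaces. Here a Banach space of functions is called a Banach algebra if it is closed under pointwise multiplication and $\|uv\|\le C\|u\|\|v\|$ for some constant $C$.

This paper concerns irregular domains and general norms. Throughout, $n\ge2$, $\Omega$ is a connected open subset of $\R^n$ with $|\Omega|=1$, and $X(\Omega)$ is a rearrangement-invariant space, with associate space $X'(\Omega)$ and fundamental function $\varphi_X$ (see Section~\ref{S:back}). For $m\in\N$, the spaces $\VV^mX(\Omega)$ and $W^mX(\Omega)$ consist of the $m$ times weakly differentiable functions with finite norms
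\begin{align*}
\|u\|_{\VV^mX(\Omega)}&=\sum_{k=0}^{m-1}\|\nabla^ku\|_{L^1(B)}+\|\nabla^mu\|_{X(\Omega)},\\
\|u\|_{W^mX(\Omega)}&=\sum_{k=0}^{m}\|\nabla^ku\|_{X(\Omega)},
\end{align*}
respectively. The ball $B\subset\Omega$ is fixed, and different balls give equivalent norms.

The most general result known to us in this setting is due to Cianchi, Pick and Slav\'ikov\'a \cite{CPS}, and builds on their embedding theory \cite{CPS0}. It involves the isoperimetric function
\[
I_\Omega(s)=\inf\{P(E,\Omega):E\subset\Omega,\ s\le|E|\le\tfrac12\},\qquad s\in(0,\tfrac12],
\]
where $P(E,\Omega)$ is the relative perimeter. Given a positive non-decreasing function $I$ on $(0,1)$, let $\mathcal J_I$ be the class of domains such that $I_\Omega(s)\ge cI(cs)$ on $(0,\frac12]$ for some $c\in(0,1)$. According to \cite[Theorem~1.3]{CPS}, the condition
\begin{equation}\label{strong}
\bigg\|\frac1{I(t)}\Big(\int_0^t\frac{ds}{I(s)}\Big)^{m-1}\bigg\|_{X'(0,1)}<\infty
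\end{equation}
implies that $\VV^mX(\Omega)$ is a Banach algebra for every $\Omega\in\mathcal J_I$. The converse is proved there under the assumption that
\begin{equation}\label{side}
I(t)\,t^{\frac1n-1}\quad\text{is equivalent to a non-decreasing function.}
\end{equation}

We improve this theorem in three respects. The isoperimetric hypothesis is replaced by a scale of isocapacitary hypotheses, of which it is an endpoint. Necessity is proved without \eqref{side} or any substitute for it. Finally, the algebra property is compared with the embedding into $L^\infty$ on individual domains.

For $1\le p<\infty$ and $s\in(0,\frac12]$, the $p$-isocapacitary function of $\Omega$ is
\[
\nu_{\Omega,p}(s)=\inf\Big\{\int_\Omega|\nabla u|^p\,dx:\ u\in\VV^1L^p(\Omega),\ |\{u\ge1\}|\ge s,\ |\{u>0\}|\le\tfrac12\Big\}.
\]
Functions of this kind were introduced by Maz'ya, who used them to characterize first-order Sobolev embeddings and, by iteration, to obtain sufficient conditions for higher-order ones \cite{Ma}. Their advantage over $I_\Omega$ in Neumann problems is shown in \cite{CM,ACMM}. Related first-order rearrangement inequalities can be found in \cite{MM}.

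Given a positive non-decreasing function $\nu$ on $(0,1)$, we write $\Omega\in\CC$ if there is $c\in(0,1)$ such that
\[
\nu_{\Omega,p}(s)\ge c\,\nu(cs)\qquad\text{for }s\in(0,\tfrac12].
\]
One has $\mathcal C_{1,I}=\mathcal J_I$, see \eqref{p=1} below. We begin with the form that our results take for the classical Sobolev spaces.

\begin{theorem}\label{T:classical}
Let $m\ge2$ and $1<p<\infty$. Let $\nu$ be a positive non-decreasing function on $(0,1)$ such that $\CC\neq\emptyset$.

\textup{(i)} $W^{m,p}(\Omega)$ is a Banach algebra for every $\Omega\in\CC$ if and only if
\begin{equation}\label{Lp-strong}
\int_0\Big(\frac{s^{m-1}}{\nu(s)^m}\Big)^{\frac1{p-1}}\frac{ds}s<\infty.
\end{equation}

\textup{(ii)} Let $mp>n$. The algebra property of $W^{m,p}(\Omega)$ is equivalent to the embedding $W^{m,p}(\Omega)\to L^\infty(\Omega)$ on each $\Omega\in\CC$ if and only if
\begin{equation}\label{Lp-weak}
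\sup_{0<s<1}\frac{s^{m-1}}{\nu(s)^m}<\infty.
\end{equation}
\end{theorem}

For instance, if $mp>n$ and $\nu(s)=s^{1-\frac1m}\log^\beta\frac1s$ near $0$, then \eqref{Lp-strong} means that $\beta>\frac{p-1}m$, and \eqref{Lp-weak} that $\beta\ge0$.

In the general case the norm has to be compatible with the exponent $p$. We call a rearrangement-invariant function norm $\|\cdot\|_{X(0,1)}$ \emph{$p$-monotone} if there is a constant $C$ such that $\|f\|_{X(0,1)}\le C\|g\|_{X(0,1)}$ whenever
\[
\int_0^tf^*(s)^p\,ds\le\int_0^tg^*(s)^p\,ds\qquad\text{for all }t\in(0,1).
\]
This property describes the interpolation spaces between $L^p$ and $L^\infty$ \cite{LS}. Every rearrangement-invariant norm is $1$-monotone. The Lebesgue spaces $L^q$ with $q\ge p$, the Lorentz spaces $L^{q,r}$ with $p<q<\infty$ and $1\le r\le\infty$, and the Orlicz spaces $L^A$ with $A(t^{1/p})$ convex are $p$-monotone. Our main result reads as follows.

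\begin{theorem}\label{T:main}
Let $m\in\N$ and $1\le p<\infty$. Let $\|\cdot\|_{X(0,1)}$ be a $p$-monotone rearrangement-invariant function norm, let $\nu$ be a positive non-decreasing function on $(0,1)$, and set
\begin{equation}\label{defI}
I(s)=s^{1-\frac1p}\nu(s)^{\frac1p}.
\end{equation}
If \eqref{strong} holds and $\Omega\in\CC$, then $\VV^mX(\Omega)=W^mX(\Omega)$, and this space is a Banach algebra embedded into $L^\infty(\Omega)$.

Conversely, let $\CC\ne\emptyset$, and let either $m\ge2$ or $p=1$. Then each of the following properties implies \eqref{strong}:

\textup{(i)} $\VV^mX(\Omega)$ is a Banach algebra for every $\Omega\in\CC$;

\textup{(ii)} $\VV^mX(\Omega)\to L^\infty(\Omega)$ for every $\Omega\in\CC$;

\textup{(iii)} $X\ne L^\infty$, and $W^mX(\Omega)$ is a Banach algebra for every $\Omega\in\CC$.
\end{theorem}

\begin{remark}
The case $m=1<p$ has to be excluded from the converse. If $p>n$ and $\nu\equiv1$, then truncation shows that $\VV^1L^p(\Omega)\to L^\infty(\Omega)$ for all $\Omega\in\CC$. Thus $\VV^1L^p(\Omega)$ is an algebra, although $1/I\notin L^{p'}(0,1)$. The restriction $X\neq L^\infty$ in (iii) is needed as well, since $W^mL^\infty(\Omega)$ is an algebra on any domain.
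\end{remark}

Taking $p=1$, we obtain \cite[Theorem~1.3 and Corollary~1.6]{CPS} free of assumption \eqref{side}. That assumption rules out, for example, every $I$ which is constant on a sequence of intervals $(a_k,b_k)$ with $b_k/a_k\to\infty$.

\begin{corollary}\label{C:isop}
Let $m\in\N$, let $\|\cdot\|_{X(0,1)}$ be any rearrangement-invariant function norm, and let $I$ be any positive non-decreasing function such that $\mathcal J_I\neq\emptyset$. Then $\VV^mX(\Omega)$ is a Banach algebra for every $\Omega\in\mathcal J_I$ if and only if \eqref{strong} holds. If $X\ne L^\infty$, the same is true of $W^mX(\Omega)$.
\end{corollary}

We now pass to individual domains. On a John domain, the algebra property is equivalent to the embedding into $L^\infty$ \cite[Corollary~1.2]{CPS}. In the opposite direction, Maz'ya and Netrusov \cite{MN} showed that the bounded functions in a higher-order Sobolev space on a bad domain need not form an algebra. The next theorem locates the point where the equivalence breaks down.

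\begin{theorem}\label{T:single}
Let $m\ge2$, and let $p$, $X$, $\nu$ and $I$ be as in Theorem~\ref{T:main}. If
\begin{equation}\label{weak}
\sup_{0<t<1}\frac1{\varphi_X(t)}\Big(\int_0^t\frac{ds}{I(s)}\Big)^m<\infty
\end{equation}
and $\Omega\in\CC$, then $\VV^mX(\Omega)=W^mX(\Omega)$, and this space is a Banach algebra if and only if it is embedded into $L^\infty(\Omega)$.

Conversely, assume that $\CC\ne\emptyset$ and
\begin{equation}\label{super}
\|t^{\frac mn-1}\|_{X'(0,1)}<\infty,\qquad\lim_{t\to0^+}t^{-\frac mn}\varphi_X(t)=\infty.
\end{equation}
If \eqref{weak} fails, then there is a bounded domain $\Omega\in\CC$ such that $\VV^mX(\Omega)$ is embedded into $L^\infty(\Omega)$ but is not a Banach algebra. If $X\ne L^\infty$, the same holds for $W^mX(\Omega)$.
\end{theorem}

\begin{remark}
For $p=1$, the first part follows readily from \cite[Theorems~1.9, 1.11 and~4.5]{CPS}; the converse has no counterpart there. Assumption \eqref{super} holds for every $X$ if $m>n$, and for $X=L^q$ if $mq>n$. Its first half is the condition for the embedding into $L^\infty$ on a ball. Its second half leaves out borderline spaces such as $L^{n/m,1}$, for which we do not decide whether \eqref{weak} is necessary.
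\end{remark}

Our last result shows how much is gained by allowing $p>1$.

\begin{prop}\label{P:sieve}
Let $\varepsilon$ be any positive non-decreasing function on $(0,1)$. There is a bounded domain $\Omega$ such that $I_\Omega(s)\le\varepsilon(s)$ near $0$ and, for every $p\in(1,n)$, $\Omega\in\CC$ with $\nu(s)=s^{1-p/n}$.
\end{prop}

Take $\varepsilon(s)=s$. Since \eqref{strong} forces $\int_0ds/I(s)<\infty$, the isoperimetric criterion does not apply to this domain for any $m$ or $X$. On the other hand, \eqref{defI} gives $I(s)=s^{1-1/n}$, as for a ball. By Theorem~\ref{T:main}, $W^{m,q}(\Omega)$ is a Banach algebra whenever $q>1$ and $mq>n$, and so is $W^mL^{n/m,1}(\Omega)$ for $m<n$.

Two features of the proofs differ from \cite{CPS}. When $p>1$, each integration produces an $L^p$-average, and these averages have to be absorbed with no regularity assumption on $\nu$. This is done in Lemma~\ref{L:key}. Moreover, the domains of revolution used in \cite{CPS} are replaced by chains of cubes, which are available for every $\nu$ and can be folded.

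\section{Background}\label{S:back}

The letters $C$ and $c$ denote positive constants, independent of the functions and running indices involved. We let $\nabla^ku$ be the full tensor of derivatives of order $k$, so that $|\nabla|\nabla^ku||\le|\nabla^{k+1}u|$. The mean value of $u$ over a set $E$ is denoted by $u_E$.

Rearrangement-invariant function norms are understood in the sense of \cite{BS}, where the following facts can be found. We write $u^*$ for the right-continuous decreasing rearrangement of $u$. Thus $\|u\|_{X(\Omega)}=\|u^*\|_{X(0,1)}$, and
\[
|\{|u|>u^*(s)\}|\le s\le|\{|u|\ge u^*(s)\}|.
\]
The associate norm is $\|g\|_{X'(0,1)}=\sup\{\int_0^1|fg|:\|f\|_{X(0,1)}\le1\}$. One has $L^\infty\to X\to L^1$, and dilations are bounded on $X(0,1)$. The function $\varphi_X(t)=\|\chi_{(0,t)}\|_{X(0,1)}$ is non-decreasing, and so is $t/\varphi_X(t)$. Moreover, $\varphi_X(0^+)=0$ unless $X=L^\infty$. By H\"older's inequality,
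\begin{equation}\label{holder}
\int_E|u|\,dx\le\frac{|E|}{\varphi_X(|E|)}\|u\|_{X(\Omega)}.
\end{equation}

Let $X$ be $p$-monotone. Comparing $f$ with the constant $\|f\|_{L^p}$ shows that $X\to L^p$. If $\lambda\ge1$, then $\int_0^tf^*(s/\lambda)^pds\le\lambda\int_0^tf^*(s)^pds$. Hence
\begin{equation}\label{dil}
\|f^*(\cdot/\lambda)\|_{X(0,1)}\le C\lambda^{\frac1p}\|f\|_{X(0,1)},\qquad
\varphi_X(\lambda t)\le C\lambda^{\frac1p}\varphi_X(t)\quad\text{if }\lambda t\le1.
\end{equation}

Next, we record the well-known relation
\begin{equation}\label{p=1}
\tfrac14\nu_{\Omega,1}(s/2)\le I_\Omega(s)\le\nu_{\Omega,1}(s).
\end{equation}
The second inequality follows from the coarea formula. For the first, let $E$ have finite perimeter and $s\le|E|\le\frac12$. Take smooth functions $u_k\to\chi_E$ in $L^1(\Omega)$ with $\int_\Omega|\nabla u_k|\to P(E,\Omega)$ \cite[Theorem~3.9]{AFP}. For large $k$, one of the functions $\pm(4u_k-2)$ is admissible for $\nu_{\Omega,1}(s/2)$.

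For $s\in(0,1]$ define
\[
\kappa(s)=\begin{cases}s^{1-p/n}&\text{if }p<n,\\(1+\log\frac1s)^{1-n}&\text{if }p=n,\\1&\text{if }p>n,\end{cases}
\]
and let $\kappa(s)=1$ for $s>1$. The function $\kappa$ is non-decreasing, and $\kappa(t)/t\le C\kappa(s)/s$ for $s\le t$. Therefore
\begin{equation}\label{subadd}
\kappa\Big(\sum_is_i\Big)\le C\sum_i\kappa(s_i)
\end{equation}
for positive $s_i$ with finite sum. Radial test functions supported in a fixed ball show that every domain satisfies
\begin{equation}\label{upper}
\nu_{\Omega,p}(s)\le C\kappa(s)\qquad\text{for small }s.
\end{equation}

All cubes will be open, with edges parallel to the axes. If $Q$ is a cube of side at most $1$, and $E\subset Q$ has positive measure, then
\begin{equation}\label{cube}
\frac1{|E|}\int_E|u-u_Q|\,dx\le C(n,p)\,\kappa(|E|)^{-\frac1p}\|\nabla u\|_{L^p(Q)}.
\end{equation}
For $p<n$, $p=n$ and $p>n$, this follows from Jensen's inequality and the inequalities of Sobolev--Poincar\'e, Trudinger and Morrey, respectively.

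By a \emph{box of size $r$} we mean a cube of side $r$, or a parallelepiped formed by two such cubes. If $R$ is a box and $u\in W^{m,1}(R)$, the Sobolev representation formula \cite[Section~1.1.10]{Ma} provides a polynomial $P_R$ of degree at most $m-1$ such that
\begin{equation}\label{repr}
|u(x)-P_R(x)|\le C(n,m)\int_R\frac{|\nabla^mu(y)|}{|x-y|^{n-m}}\,dy\qquad\text{for a.e. }x\in R.
\end{equation}

Finally, if $Z$ is either $\VV^mX(\Omega)$ or $W^mX(\Omega)$, then
\begin{equation}\label{nec}
Z\text{ is a Banach algebra}\quad\Longrightarrow\quad Z\to L^\infty(\Omega).
\end{equation}
The argument is that of \cite[Theorem~4.5]{CPS}. If $C$ is the algebra constant, then $\|u^k\|_{L^1(B')}\le C_{B'}C^{k-1}\|u\|_Z^k$ for each ball $B'\subset\Omega$. Taking $k$-th roots and letting $k\to\infty$ gives $\|u\|_{L^\infty(B')}\le C\|u\|_Z$.

\section{Key one-dimensional inequalities}\label{S:one}

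In this section $m$, $p$, $X$, $\nu$ and $I$ are as in Theorem~\ref{T:main}. Sequences are nonnegative and indexed by $j\ge2$. We set $J_j=(2^{-j},2^{1-j})$ and
\[
\nu_j=\nu(2^{-j}),\quad\varphi_j=\varphi_X(2^{-j}),\quad
\ell_j=\frac{2^{-j}}{I(2^{-j})}=\Big(\frac{2^{-j}}{\nu_j}\Big)^{\frac1p},\quad L_j=\sum_{i\ge j}\ell_i.
\]
For a sequence $h$, let $\|h\|_X=\|\sum_jh_j\chi_{J_j}\|_{X(0,1)}$. Note that $h_j\varphi_j\le\|h\|_X$. We denote by $\Xup$ the set of non-decreasing sequences with $\|h\|_X<\infty$, and agree that $h_1=0$.

\begin{lemma}\label{L:seq}
\textup{(i)} Let $g\in X(\Omega)$, and let $A_j\subset\Omega$ be pairwise disjoint sets with $|A_j|\le2^{-j}$. Then there is $h\in\Xup$ such that
\[
\Big(2^j\int_{A_j}|g|^p\Big)^{\frac1p}\le h_j\quad\text{for all }j,\qquad\|h\|_X\le C\|g\|_{X(\Omega)}.
\]
The same holds with $(0,1)$ in place of $\Omega$.

\textup{(ii)} Let $\sigma>1/p$ and $h\in\Xup$, and set $(\RR_\sigma h)_j=\sum_{k\ge0}2^{-\sigma k}h_{j+k}$. Then $\RR_\sigma h\in\Xup$, $\|\RR_\sigma h\|_X\le C\|h\|_X$, and
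\[
h_j\le(\RR_\sigma h)_j,\qquad(\RR_\sigma h)_{j+1}\le2^\sigma(\RR_\sigma h)_j.
\]
\end{lemma}

\begin{proof}
(i) Put $f_j=(2^j\int_{A_j}|g|^p)^{1/p}$ and $f=\sum_jf_j\chi_{J_j}$. Placing a rearrangement of $|g|\chi_{A_j}$ on each $J_j$, we obtain a function $\tilde g$ with $\tilde g^*\le g^*$. The function $f^p$ is obtained by averaging $\tilde g^p$ over the intervals $J_j$. Hence $\int_0^t(f^*)^p\le\int_0^t(g^*)^p$ for all $t$, and $\|f\|_{X(0,1)}\le C\|g\|_{X(\Omega)}$. Take $h_j=f^*(2^{-j-1})$. Then $f_j\le h_j$, since $|J_j|>2^{-j-1}$. Also $h_j\le f^*(t/4)$ for $t\in J_j$, which gives the norm bound.

(ii) By \eqref{dil}, $\|(h_{j+k})_j\|_X\le C2^{k/p}\|h\|_X$, and the norm bound follows on summing over $k$. The other assertions are immediate.
\end{proof}

The next lemma turns \eqref{strong} and \eqref{weak} into conditions on sequences. If $L_2<\infty$ and $h$ is non-decreasing, we write
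\[
\Sigma(h)=\sum_jh_j(L_j^m-L_{j+1}^m)=\sum_j(h_j-h_{j-1})L_j^m.
\]

\begin{lemma}\label{L:discrete}
Condition \eqref{weak} holds if and only if $L_j^m\le C\varphi_j$ for all $j$. Condition \eqref{strong} holds if and only if $L_2<\infty$ and
\begin{equation}\label{dstrong}
\Sigma(h)\le C\|h\|_X\qquad\text{for }h\in\Xup.
\end{equation}
Furthermore, \eqref{strong} implies \eqref{weak}.
\end{lemma}

\begin{proof}
Let $\Psi(t)=\int_0^tds/I(s)$. Since $I$ is non-decreasing, $\int_{J_j}1/I\le\ell_j\le2\int_{J_{j+1}}1/I$. Thus
\begin{equation}\label{Psi}
\tfrac12L_j\le\Psi(t)\le L_j\qquad\text{for }t\in\overline{J_j},
\end{equation}
which proves the first assertion.

If \eqref{strong} holds, then $\Psi$ is finite (for $m=1$ use $X'\to L^1$), and so $L_2<\infty$. For $h\in\Xup$ and $f=\sum_jh_j\chi_{J_j}$,
\[
\Sigma(h)\le2^m\sum_j(h_j-h_{j-1})\Psi(2^{1-j})^m=2^mm\int_0^1f\,\frac{\Psi^{m-1}}I\,dt\le C\|h\|_X.
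\]
Conversely, assume $L_2<\infty$ and \eqref{dstrong}. Given $0\le f\in X(0,1)$, let $h$ be provided by Lemma~\ref{L:seq}(i) with $A_j=J_j$. Since $\ell_jL_j^{m-1}\le L_j^m-L_{j+1}^m$,
\[
\int_0^{1/2}f\,\frac{\Psi^{m-1}}I\,dt\le\sum_j\ell_jL_j^{m-1}2^j\int_{J_j}f\,dt\le\Sigma(h)\le C\|f\|_{X(0,1)}.
\]
As $\Psi^{m-1}/I$ is bounded on $(\frac12,1)$, we obtain \eqref{strong}. Finally, \eqref{dstrong} applied to the characteristic function of $\{i:i\ge j\}$ gives $L_j^m\le C\varphi_j$.
\end{proof}

One integration on a domain from $\CC$ will correspond to one application of the map $H$ given by
\[
(Hx)_j=1+\sum_i\min\{1,2^{\frac{j-i}p}\}\,\ell_ix_i.
\]
The following estimate for its iterates is the main tool of the sufficiency proofs. The slowly varying majorant used in its proof is a frequency envelope in the sense of Tao \cite{Tao}.

\begin{lemma}\label{L:key}
Let $\sigma=\frac{2m}{(2m-1)p}$. Let $h$ be a sequence such that
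\[
1\le h_j\le h_{j+1}\le2^\sigma h_j\qquad\text{and}\qquad h_jL_j^m\le K\qquad\text{for all }j.
\]
Then
\begin{equation}\label{key1}
(H^kh)_j\le Ch_j^{1-\frac km}\qquad\text{for }0\le k\le m-1\text{ and all }j.
\end{equation}
If also $\Sigma(h)\le K$, then
\begin{equation}\label{key2}
\sum_j\ell_j(H^{m-1}h)_j\le C.
\end{equation}
The constant $C$ depends only on $m$ and $K$.
\end{lemma}

\begin{proof}
For integers $r\ge0$ set
\begin{gather*}
Z_r=\{j:2^{mr}\le h_j<2^{m(r+1)}\},\qquad\lambda_r=2^r\sum_{j\in Z_r}\ell_j,\\
\mu_r=2^{-\frac r{4m}}+\sum_{s\ge0}2^{-\frac{|r-s|}{4m}}\lambda_s.
\end{gather*}
Each $Z_r$ is an interval of integers, possibly empty or infinite. Clearly
\begin{equation}\label{env}
\lambda_r\le\mu_r,\qquad\mu_s\le2^{\frac{|r-s|}{4m}}\mu_r.
\end{equation}
If $j$ is the first element of $Z_r$, then $\lambda_r^m\le h_jL_j^m\le K$. Hence $\sup_r\mu_r\le C$. Since $(x-y)^m\le x^m-y^m$ for $x\ge y\ge0$, we also have $\lambda_r^m\le\sum_{j\in Z_r}h_j(L_j^m-L_{j+1}^m)$. By Young's convolution inequality,
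\begin{equation}\label{envsum}
\sum_r\mu_r^m\le C(1+\Sigma(h)).
\end{equation}
If $j\in Z_r$, $i\in Z_s$ and $s>r$, then $2^{m(s-r-1)}\le h_i/h_j\le2^{\sigma(i-j)}$. By the choice of $\sigma$,
\begin{equation}\label{kernel}
2^{\frac{j-i}p}\le2^{-(m-\frac12)(s-r-1)}.
\end{equation}

We claim that, for $0\le k\le m-1$,
\begin{equation}\label{claim}
(H^kh)_j\le C2^{r(m-k)}\mu_r^k\qquad\text{if }j\in Z_r.
\end{equation}
This is clear for $k=0$. Let $1\le k\le m$, and assume \eqref{claim} with $k-1$ in place of $k$. Then
\begin{equation}\label{block}
\sum_{i\in Z_s}\ell_i(H^{k-1}h)_i\le C2^{s(m-k)}\lambda_s\mu_s^{k-1}\le C2^{s(m-k)}\mu_s^k.
\end{equation}
If $k\le m-1$ and $j\in Z_r$, then \eqref{env}, \eqref{kernel} and \eqref{block} give
\[
(H^kh)_j\le1+C2^{r(m-k)}\mu_r^k\Big(\sum_{s\le r}2^{-(r-s)(m-k-\frac14)}+\sum_{s>r}2^{-(s-r)(k-\frac34)}\Big).
\]
Both sums are bounded, because $1\le k\le m-1$. Moreover, $2^{r(m-k)}\mu_r^k\ge1$, because $\mu_r\ge2^{-r/(4m)}$. This proves \eqref{claim}, and hence \eqref{key1}. To obtain \eqref{key2}, take $k=m$ in \eqref{block}, sum over $s$, and use \eqref{envsum}.
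\end{proof}

When $p>1$, thin passages placed in series lower the capacity cumulatively. Our examples will therefore use only a sparse set $S$ of indices. If $p=1$, let $S=\{2,3,\dots\}$. If $p>1$, let $2\in S$, and let the successor of $j\in S$ be the least $i>j$ with $\nu_i\le\nu_j/2$, provided that such an $i$ exists. In both cases, H\"older's inequality yields
\begin{equation}\label{series}
\sum_{i\in S,\,i\le j}\nu_i^{-\frac1p}x_i\le C\nu_j^{-\frac1p}\Big(\sum_ix_i^p\Big)^{\frac1p}
\end{equation}
for all $j$ and all sequences $x$. Put $L_j^S=\sum_{i\in S,\,i\ge j}\ell_i$. We now show that nothing is lost in passing to $S$.

\begin{lemma}\label{L:sparse}
\textup{(i)} For every $j$, $L_j\le C\max_{2\le i\le j}2^{\frac{i-j}p}L_i^S$.

\textup{(ii)} Let $m\ge2$ or $p=1$. If $L_2^S<\infty$ and
\begin{equation}\label{Sstrong}
\sum_j(h_j-h_{j-1})(L_j^S)^m\le C\|h\|_X\qquad\text{for }h\in\Xup,
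\end{equation}
then \eqref{strong} holds.

\textup{(iii)} If \eqref{weak} fails, then for all $K>0$ and $j_0\ge2$ there are integers $b\ge a\ge j_0$ such that
\[
\varphi_a\le2\varphi_b\qquad\text{and}\qquad\sum_{j\in S\cap[a,b]}\ell_j\ge K\varphi_a^{1/m}.
\]
\end{lemma}

\begin{proof}
(i) We may assume that $p>1$. Let $k^-$ be the largest element of $S$ not exceeding $k$. Then $\nu_k>\nu_{k^-}/2$, whence $\ell_k\le2\cdot2^{(k^--k)/p}\ell_{k^-}$. Summing over $k\ge j$ gives $L_j\le C2^{(j^--j)/p}\ell_{j^-}+CL_j^S$, and (i) follows.

(ii) By (i), $L_2<\infty$, so it suffices to verify \eqref{dstrong}. For $p=1$ this is \eqref{Sstrong}. Let $m\ge2$ and $h\in\Xup$. Since $m/p>1/p$, Lemma~\ref{L:seq}(ii) applies to $g=\RR_{m/p}h$. By (i),
\begin{align*}
\Sigma(h)&\le C\sum_i(L_i^S)^m\sum_{k\ge0}2^{-\frac{mk}p}(h_{i+k}-h_{i+k-1})\\
&\le C\sum_i(L_i^S)^m(g_i-g_{i-1})\le C\|g\|_X\le C\|h\|_X.
\end{align*}

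(iii) Suppose that no such $a$ and $b$ exist for some $K$ and $j_0$, and let $j\ge j_0$. For $k\ge0$, the indices $i\ge j$ with $2^{-k-1}\varphi_j<\varphi_i\le2^{-k}\varphi_j$ contribute at most $K(2^{-k}\varphi_j)^{1/m}$ to $L_j^S$. Thus $L_j^S\le C\varphi_j^{1/m}$ for $j\ge j_0$, and hence for all $j$. By (i) and \eqref{dil}, $L_j\le C\varphi_j^{1/m}$. Then \eqref{weak} holds, by Lemma~\ref{L:discrete}.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Replacing $\nu$ by $c\nu(c\,\cdot)$, with $c\in(0,1)$, does not change $\CC$. It replaces $I$ by a multiple of $I(c\,\cdot)$, and so does not affect \eqref{strong} or \eqref{weak} either, since dilations are bounded. When dealing with a given $\Omega\in\CC$, we may therefore assume that
\begin{equation}\label{norm1}
\nu_{\Omega,p}\ge\nu\qquad\text{on }(0,\tfrac12].
\end{equation}
For a function $G\ge0$ on $\Omega$ and $j\ge2$, set
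\[
\Delta_jG=G^*(2^{-j})-G^*(2^{1-j}),\qquad M_jG=\Big(2^j\int_0^{2^{-j}}G^*(s)^p\,ds\Big)^{\frac1p}.
\]
Our first lemma is an application of Maz'ya's truncation method.

\begin{lemma}\label{L:first}
Assume \eqref{norm1}, and let $0\le G\in\VV^1X(\Omega)$. Then there is $h\in\Xup$ with $\|h\|_X\le C\|\nabla G\|_{X(\Omega)}$ such that
\begin{equation}\label{first1}
\Delta_jG\le\ell_j\min\{h_j,\,M_j|\nabla G|\}\qquad\text{for all }j.
\end{equation}
Moreover, $G^*(\frac12)\le C\|G\|_{\VV^1X(\Omega)}$, and
\begin{equation}\label{first2}
M_jG\le G^*(\tfrac12)+2\sum_i\min\{1,2^{\frac{j-i}p}\}\Delta_iG.
\end{equation}
If $L_2<\infty$, then $\|G\|_{X(\Omega)}\le C\|G\|_{\VV^1X(\Omega)}$.
\end{lemma}

\begin{proof}
Let $t_j=G^*(2^{-j})$ for $j\ge1$. The sets $A_j=\{t_{j-1}<G<t_j\}$, $j\ge2$, are pairwise disjoint, and $|A_j|\le2^{-j}$. If $t_j>t_{j-1}$, the function $\min\{1,(G-t_{j-1})_+/(t_j-t_{j-1})\}$ is admissible for $\nu_{\Omega,p}(2^{-j})$. Hence
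\[
\Delta_jG\le\nu_j^{-\frac1p}\|\nabla G\|_{L^p(A_j)}=\ell_j\Big(2^j\int_{A_j}|\nabla G|^p\Big)^{\frac1p}.
\]
Lemma~\ref{L:seq}(i) and the Hardy--Littlewood inequality now give \eqref{first1}.

Let $\beta=2\|G\|_{L^1(B)}/|B|$, so that $|\{G\le\beta\}|\ge|B|/2$. If $t_1>\beta$, then $(t_1-G)/(t_1-\beta)$ is admissible for $\nu_{\Omega,p}(|B|/2)$. Thus $t_1\le\beta+C\|\nabla G\|_{L^p(\Omega)}\le C\|G\|_{\VV^1X(\Omega)}$.

Finally,
\[
G^*\le t_1+\sum_i\Delta_iG\,\chi_{(0,2^{1-i})}.
\]
Minkowski's inequality in $L^p(0,2^{-j})$ gives \eqref{first2}. Taking norms in $X(0,1)$ instead, we get
\[
\|G\|_{X(\Omega)}\le Ct_1+2\sum_i\ell_ih_i\varphi_i\le Ct_1+2L_2\|h\|_X.\qedhere
\]
\end{proof}

The next proposition contains the first parts of Theorems~\ref{T:main} and~\ref{T:single}. The idea of controlling the Leibniz formula through the powers $|\nabla^ku|^{m/k}$ is taken from \cite{CPS}.

\begin{prop}\label{P:suff}
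Let $m\in\N$ and $\Omega\in\CC$, and assume \eqref{weak}. Then $\VV^mX(\Omega)=W^mX(\Omega)$, and this space is a Banach algebra if and only if it is embedded into $L^\infty(\Omega)$. The embedding does hold under \eqref{strong}.
\end{prop}

\begin{proof}
Assume \eqref{norm1}. Apply the last assertion of Lemma~\ref{L:first} successively to $|\nabla^{m-1}u|,\dots,|u|$. This shows that
\begin{equation}\label{VW}
\VV^mX(\Omega)=W^mX(\Omega)\qquad\text{whenever }\int_0\frac{ds}{I(s)}<\infty,
\end{equation}
with equivalent norms. In particular, the spaces coincide under \eqref{weak}.

Let $\|u\|_{\VV^mX(\Omega)}\le1$, and put $G_k=|\nabla^{m-k}u|$. For $1\le k\le m$ we have $|\nabla G_k|\le G_{k-1}$ and $\|G_k\|_{\VV^1X(\Omega)}\le C$, whence $G_k^*(\frac12)\le C$. Let $g\in\Xup$ be the sequence that Lemma~\ref{L:first} associates with $G_1$, and set $h=\RR_\sigma(1+g)$, with $\sigma>1/p$ as in Lemma~\ref{L:key}. Then $\|h\|_X\le C$ and $\Delta_jG_1\le\ell_jh_j$. For $k\ge2$, \eqref{first1} gives $\Delta_jG_k\le\ell_jM_jG_{k-1}$. Using this inequality and \eqref{first2} in turn, we obtain by induction
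\begin{equation}\label{iter}
\Delta_jG_k\le C\ell_j(H^{k-1}h)_j,\qquad M_jG_k\le C(H^kh)_j\qquad\text{for }1\le k\le m.
\end{equation}
By Lemma~\ref{L:discrete}, $h_jL_j^m\le Ch_j\varphi_j\le C$, so Lemma~\ref{L:key} applies. For $1\le k\le m-1$ and $t\in J_j$ it yields $G_k^*(t)\le M_jG_k\le Ch_j^{1-k/m}$. Consequently,
\begin{equation}\label{powers}
\big\||\nabla^ku|^{\frac mk}\big\|_{X(\Omega)}\le C\qquad\text{for }1\le k\le m-1.
\end{equation}
Under \eqref{strong} we also have $\Sigma(h)\le C$. Then, by \eqref{iter} and \eqref{key2},
\[
\|u\|_{L^\infty(\Omega)}=G_m^*(\tfrac12)+\sum_j\Delta_jG_m\le C,
\]
which is the last assertion.

Now assume \eqref{weak} and the embedding into $L^\infty(\Omega)$. Let $u$ and $v$ have norm at most $1$, and let $k+l\le m$. We claim that $\||\nabla^ku||\nabla^lv|\|_{X(\Omega)}\le C$. If $k=0$ or $l=0$, this follows from the embedding and \eqref{VW}. Otherwise it follows from \eqref{powers}, since
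\[
|\nabla^ku||\nabla^lv|\le\max\{1,|\nabla^ku|^{\frac mk},|\nabla^lv|^{\frac ml}\}.
\]
The product rule holds for $f_1,f_2\in W^{1,1}_{\rm loc}$ as soon as $f_1f_2$, $f_1\nabla f_2$ and $f_2\nabla f_1$ are locally integrable. Applying it repeatedly, we find that $uv$ is $m$ times weakly differentiable, obeys the Leibniz formula, and satisfies $\|uv\|_{W^mX(\Omega)}\le C$. The reverse implication is \eqref{nec}.
\end{proof}

We turn to the construction of domains, which are of the classical rooms-and-passages type (cf.\ \cite{Ma,MN}). If $\CC\ne\emptyset$, then by \eqref{upper}, after replacing $\nu$ by $c\nu(c\,\cdot)$ with a small $c$, we may assume that
\begin{equation}\label{norm2}
\nu\le\kappa\qquad\text{on }(0,1).
\end{equation}
From now on \eqref{norm2} is in force instead of \eqref{norm1}. Since $\kappa(s)\le s^{1-p/n}$ on $(0,1)$, it implies that $\ell_j\ge2^{-j/n}$.

Our domains will satisfy $1\le|\Omega|\le2$. Statements about them refer to the rescaled copy of measure $1$. We compute on $\Omega$ itself, which only affects constants.

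\begin{lemma}\label{L:cubes}
Let $\Omega$ be a domain with $1\le|\Omega|\le2$. Assume that, up to a null set, $\Omega$ is a disjoint union of cubes $Q\subset\Omega$ of side at most $1$, and let $Q_0$ be one of them. Suppose that for every $j\ge2$ and $u\in\VV^1L^p(\Omega)$,
\begin{equation}\label{means}
|u_Q-u_{Q_0}|\le C\nu_j^{-\frac1p}\|\nabla u\|_{L^p(\Omega)}
\end{equation}
for all these cubes, except for a family of total measure at most $2^{1-j}$. Then $\Omega\in\CC$.
\end{lemma}

\begin{proof}
Let $s\in(0,\frac12]$, and let $u\in\VV^1L^p(\Omega)$ be such that both $\{u\ge1\}$ and $\{u\le0\}$ have measure at least $s$. Choose $j$ with $s/8<2^{-j}\le s/4$, and put $\tau=\nu_j^{-1/p}\|\nabla u\|_{L^p(\Omega)}>0$. For $K>0$ let
\[
E_Q=\{x\in Q:|u(x)-u_Q|>K\tau\},\qquad E=\bigcup_QE_Q.
\]
If $|E_Q|>0$, then $(K\tau)^p\kappa(|E_Q|)\le C\int_Q|\nabla u|^p$, by \eqref{cube}. By \eqref{subadd} and \eqref{norm2}, either $|E|=0$ or
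\[
\kappa(|E|)\le CK^{-p}\nu_j<\kappa(2^{-j}),
\]
provided that $K=K(n,p)$ is large. Thus $|E|<2^{-j}$. It follows that $|u-u_{Q_0}|\le C\tau$ outside a set of measure at most $3\cdot2^{-j}<s$. This exceptional set covers neither $\{u\ge1\}$ nor $\{u\le0\}$. Hence $1\le2C\tau$, and so $\int_\Omega|\nabla u|^p\ge c\nu(s/8)$.
\end{proof}

We say that a cube $Q'$ is \emph{attached} to a cube $Q$ if they are disjoint and a face of $Q'$ is contained in a face of $Q$. The relative interior of that face of $Q'$ is called the \emph{door}. The mirror image of $Q'$ in the door is contained in $Q$.

Let $j\in S$ and $2^{-j/n}\le d_j\le\ell_j$. Define $w_j$ by
\[
w_j^{n-1}d_j=2^{-j},\qquad\text{so that}\qquad w_j\le2^{-j/n}\le d_j.
\]
A \emph{tube} $T_j$ with parameter $d_j$ is a sequence of $\lceil d_j/w_j\rceil$ disjoint cubes of side $w_j$, each attached to its predecessor. It need not be straight. The \emph{length} of a family of cubes is the sum of their sides. Thus $T_j$ has length between $d_j$ and $2d_j$, and measure between $2^{-j}$ and $2^{1-j}$.

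A \emph{tubular domain} is made of the cube $Q_0=(-\frac12,\frac12)^{n-1}\times(-1,0)$ and of at most one tube $T_j$ for each $j\in S$. All cubes are required to be pairwise disjoint. The first cube of each tube is attached to $Q_0$ or to a cube of a tube with smaller index. The domain is the union of the cubes and of the doors of the specified attachments. It is open and connected, and its measure lies in $[1,2]$. We always take $B\subset Q_0$.

\begin{lemma}\label{L:tube}
Every tubular domain belongs to $\CC$.
\end{lemma}

\begin{proof}
Consider a tube $T_j$, and write $d=d_j$, $w=w_j$. We first note that
\begin{equation}\label{resist}
d^{p-1}w^{1-n}=2^jd^p\le\frac1{\nu_j}\qquad\text{and}\qquad\frac1{\kappa(w^n)}\le\frac C{\nu_j}.
\end{equation}
The first inequality says that $d\le\ell_j$. For $p<n$ it implies the second, since $w\le d$. For $p>n$ the second holds since $\nu_j\le1$. For $p=n$ we use $w^{-n}=2^jd/w$, the first inequality and \eqref{norm2} to get
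\[
1+\log w^{-n}\le(1+\log2^j)+\frac dw\le2\nu_j^{-\frac1{n-1}}.
\]

Let $Q^j$ be the cube to which the first cube of $T_j$ is attached, and let $\widetilde Q^j\subset Q^j$ be the mirror image of that first cube. Let $Q$ be any cube of $T_j$. Apply the Poincar\'e inequality on the boxes formed by consecutive cubes in the chain from $\widetilde Q^j$ to $Q$, and then H\"older's inequality. This gives
\[
|u_Q-u_{\widetilde Q^j}|\le C\Big(\frac dw\Big)^{1-\frac1p}w^{1-\frac np}\|\nabla u\|_{L^p(Q^j\cup T_j)}.
\]
By \eqref{cube}, $|u_{\widetilde Q^j}-u_{Q^j}|\le C\kappa(w^n)^{-1/p}\|\nabla u\|_{L^p(Q^j)}$. Hence, by \eqref{resist},
\[
|u_Q-u_{Q^j}|\le C\nu_j^{-\frac1p}\|\nabla u\|_{L^p(Q^j\cup T_j)}.
\]

Now let $j\ge2$ be arbitrary. A cube in a tube of index at most $j$ is reached from $Q_0$ through tubes $T_i$ with increasing indices $i\le j$. No point lies in more than two of the corresponding sets $Q^i\cup T_i$. Summing the last estimate along this path and using \eqref{series}, we obtain \eqref{means}. The tubes of index larger than $j$ have total measure at most $2^{1-j}$, so Lemma~\ref{L:cubes} applies.
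\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first part follows from Proposition~\ref{P:suff}, since \eqref{strong} implies \eqref{weak}.

For the converse, take $d_j=\ell_j$ for all $j\in S$. Then $w_j^{n-1}=I(2^{-j})$ is non-increasing in $j$. We can therefore stack all the tubes on top of $Q_0$, along the positive $x_n$-axis, in increasing order of $j$. The resulting tubular domain $\Omega$ belongs to $\CC$. Let $\Lambda_j$ be the total length of the tubes of index at least $j$. Then $L_j^S\le\Lambda_j$.

Assume (ii). Since $(x_n)_+^m\in\VV^mX(\Omega)$, we have $\Lambda_2<\infty$. Given $h\in\Xup$, let $F$ be the step function such that $F(x_n)=h_j$ on $T_j$ and $F(x_n)=0$ on $Q_0$. Set
\[
u(x)=m\int_0^{x_n}(x_n-y)^{m-1}F(y)\,dy.
\]
Then $u=0$ on $Q_0$ and $|\nabla^mu|=m!\,F(x_n)$. Since $|T_j|\le2|J_j|$, we have $\|u\|_{\VV^mX(\Omega)}\le C\|h\|_X$. On the other hand,
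\[
\|u\|_{L^\infty(\Omega)}=\sum_jh_j(\Lambda_j^m-\Lambda_{j+1}^m)=\sum_j(h_j-h_{j-1})\Lambda_j^m.
\]
Thus \eqref{Sstrong} holds, and \eqref{strong} follows from Lemma~\ref{L:sparse}(ii).

By \eqref{nec}, (i) implies (ii). Finally, assume (iii). Then $W^mX(\Omega)\to L^\infty(\Omega)$ for the domain just constructed. Fix a nonzero $\theta\in C_0^\infty(0,1)$. If $\Lambda_2=\infty$, the functions $\theta(x_n-k)$, $k\in\N$, all have the same norm in $L^\infty(\Omega)$. They tend to $0$ in $W^mX(\Omega)$, since $\varphi_X(0^+)=0$, which is a contradiction. Thus $\Lambda_2<\infty$, and $L_2<\infty$ by Lemma~\ref{L:sparse}(i). By \eqref{VW}, (i) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:isop}]
Apply Theorem~\ref{T:main} with $p=1$ and $\nu=I$, and use \eqref{p=1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:single}]
The first part is contained in Proposition~\ref{P:suff}. For the converse, assume that \eqref{weak} fails. We attach to $Q_0$ a sequence of long chains of tubes, each folded into a small cube.

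\emph{Step 1: one folded chain.} Fix $N\in\N$. Apply Lemma~\ref{L:sparse}(iii) with $K=10N$, and set
\[
D=(\varphi_a/N)^{1/m},\qquad\Lambda=10ND,\qquad\omega=2^{-a/n}.
\]
By \eqref{super}, we can take $j_0$ so large that $\omega\le D/(100N)$. If $X\ne L^\infty$, we can also ensure that $ND\le1$. For $j\in S\cap[a,b]$ let $d_j=\min\{\ell_j,\Lambda\}$. Then $2^{-j/n}\le d_j\le\ell_j$, and the sum of the $d_j$ is at least $\Lambda$. After decreasing $b$ if necessary, we have
\[
\Lambda\le\sum_{j\in S\cap[a,b]}d_j\le2\Lambda,\qquad\varphi_a\le2\varphi_b.
\]
List the cubes of the corresponding tubes in increasing order of $j$. Since $w_j^{n-1}=\max\{I(2^{-j}),2^{-j}/\Lambda\}$, their sides are non-increasing, and
\begin{equation}\label{widths}
w_j\le\omega,\qquad w_j^{n-1}\ge2^{-b}/\Lambda.
\end{equation}
Their total length lies in $[\Lambda,4\Lambda]$, and their total measure is at most $2^{2-a}$.

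Attach the first cube to the top face of $Q_0$, with the door centered at a point $z$. Attach each further cube to its predecessor, so that the faces in contact are concentric. At each step the center moves by at most $\omega$. The directions are chosen by repeating the following cycle until the cubes run out:
\begin{itemize}
\item go in the direction $e_n$ until the center has height $x_n\ge D$;
\item go in the direction $e_1$ until the center has moved by at least $2\omega$;
\item go in the direction $-e_n$ until the center has height $x_n\le D/2$;
\item go in the direction $e_1$ until the center has moved by at least $2\omega$.
\end{itemize}
Cubes in the same straight run are disjoint. So are cubes in consecutive runs, because the sides do not increase. Any two other cubes have centers differing by at least $2\omega$ in the first or last coordinate, and are disjoint as well. All of them lie above $Q_0$.

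Call the vertical runs, with their corner cubes, \emph{columns}. A complete column has length at least $D/2$, so there are at most $80N+1$ columns. A horizontal run moves the center by at most $3\omega$. Hence the chain lies in the cube $U$ of side $8D$ centered at $z$. Note also that a column and the following horizontal run together have length at most $2D$.

\emph{Step 2: the domain.} Carry out Step 1 for a sequence of values $N\to\infty$, each time taking $j_0$ larger than the previous $b$. We have $D\le(\varphi_X(1)/N)^{1/m}$. Thus, if $N$ grows fast enough, the points $z$ can be chosen so that the cubes $U$ are pairwise disjoint, with lower halves in $Q_0$. The result is a bounded tubular domain $\Omega$, and $\Omega\in\CC$ by Lemma~\ref{L:tube}. The constants below do not depend on $N$.

\emph{Step 3: failure of the algebra property.} Fix one chain. Let $\theta:\R\to[0,1]$ be smooth, with $\theta=0$ on $(-\infty,\frac35]$ and $\theta=1$ on $[\frac9{10},\infty)$. For $1\le k\le N$, define $\zeta$ on the $k$-th column by
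\[
\zeta=k-1+\theta(x_n/D)\quad\text{if $k$ is odd},\qquad\zeta=k-\theta(x_n/D)\quad\text{if $k$ is even},
\]
and let $\zeta=k$ on the following horizontal run. Let $\zeta=N$ on the remaining part $E$ of the chain, and $\zeta=0$ outside the chain. Then $\zeta\in C^\infty(\Omega)$, and $|\nabla^i\zeta|\le CD^{-i}$ for $1\le i\le m$. The length of $E$ is at least $\Lambda-2ND\ge\Lambda/2$. Hence $|E|\ge2^{-b-1}$, by \eqref{widths}.

Let $u=\zeta\,(x_n+D)^{m-1}$. In every nonzero term of $\nabla^mu$ at least one derivative falls on $\zeta$. Thus $|\nabla^mu|\le C/D$, and
\begin{equation}\label{unorm}
\|u\|_{\VV^mX(\Omega)}\le C\varphi_a/D.
\end{equation}
Since $m\ge2$, on $E$ we have
\[
\frac{\partial^m(u^2)}{\partial x_n^m}=\frac{(2m-2)!}{(m-2)!}N^2(x_n+D)^{m-2}\ge N^2D^{m-2}.
\]
Therefore $\|\nabla^m(u^2)\|_{X(\Omega)}\ge cN^2D^{m-2}\varphi_a$, and
\[
\frac{\|u^2\|_{\VV^mX(\Omega)}}{\|u\|^2_{\VV^mX(\Omega)}}\ge c\,\frac{N^2D^m}{\varphi_a}=cN.
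\]
So $\VV^mX(\Omega)$ is not a Banach algebra. If $X\ne L^\infty$, then $ND\le1$, whence $|\nabla^ku|\le CND^{m-1-k}\le C/D$ for $k<m$. Then \eqref{unorm} also holds for the norm of $W^mX(\Omega)$, and this space is not a Banach algebra either.

\emph{Step 4: the embedding.} Let $\|u\|_{\VV^mX(\Omega)}\le1$. By \eqref{repr}, H\"older's inequality and the first condition in \eqref{super},
\begin{equation}\label{local}
\|u-P_R\|_{L^\infty(R)}\le C
\end{equation}
for every box $R\subset\Omega$ of size at most $1$. Indeed, the kernel in \eqref{repr} is bounded if $m\ge n$, and its rearrangement is at most $Ct^{m/n-1}$ if $m<n$. Since $\|u\|_{L^1(B)}\le1$, it follows that $|P_{Q_0}|\le C$ and $|u|\le C$ on $Q_0$.

Fix one chain, and let $Q^*\subset Q_0$ be the cube of side $D$ whose top face is centered at $z$. By \eqref{local}, $|P_{Q^*}|\le C$ on $Q^*$, and hence on $U$. In view of \eqref{local}, it remains to prove that
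\begin{equation}\label{goal}
\sup_U|P_Q-P_{Q^*}|\le C\qquad\text{for every cube $Q$ of the chain.}
\end{equation}

Let $R'\subset R\subset U\cap\Omega$ be boxes of sizes $r'$ and $r$, with $r/2\le r'\le r$. Integrating \eqref{repr} gives $\int_{R'}|P_R-P_{R'}|\le Cr^m\int_R|\nabla^mu|$. Since these polynomials have degree at most $m-1$,
\begin{equation}\label{step}
\sup_U|P_R-P_{R'}|\le CD^{m-1}r^{1-n}\int_R|\nabla^mu|\,dx.
\end{equation}
Moreover, by \eqref{holder} and the monotonicity of $\varphi_X(t)$ and $t/\varphi_X(t)$,
\begin{equation}\label{mass}
\int_A|\nabla^mu|\,dx\le\frac C{\varphi_j}\max\{|A|,2^{-j}\}\qquad\text{for all $j$ and all $A\subset\Omega$ with }|A|\le1.
\end{equation}

Consider a tube $T_j$ of the chain. Let $Q^j$ be the last cube of the preceding tube, or $Q^*$ if $T_j$ is the first one, and let $\rho_j$ be its side. Let $\widetilde Q^j\subset Q^j$ be the mirror image of the first cube of $T_j$. Join $\widetilde Q^j$ to $Q^j$ by a finite increasing sequence of nested cubes with sides $r_i=\min\{2^iw_j,\rho_j\}$. By \eqref{step} and \eqref{mass},
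\[
\sup_U|P_{\widetilde Q^j}-P_{Q^j}|\le\frac{CD^{m-1}}{\varphi_j}\sum_i\big(r_i+2^{-j}r_i^{1-n}\big)\le\frac{CD^{m-1}}{\varphi_j}(\rho_j+d_j).
\]
For a cube $Q$ of $T_j$, apply \eqref{step} to the boxes formed by consecutive cubes from $\widetilde Q^j$ to $Q$. Together with \eqref{mass}, this gives
\[
\sup_U|P_Q-P_{\widetilde Q^j}|\le CD^{m-1}w_j^{1-n}\int_{\widetilde Q^j\cup T_j}|\nabla^mu|\,dx\le\frac{CD^{m-1}}{\varphi_j}\,d_j.
\]
Now $\varphi_j\ge\varphi_a/2$, $\sum_jd_j\le2\Lambda$ and $\sum_j\rho_j\le D+2\Lambda$. Summing over the tubes of the chain, we bound the left-hand side of \eqref{goal} by
\[
CD^{m-1}\Lambda/\varphi_a=10\,CND^m/\varphi_a=10\,C.
\]
Thus $W^mX(\Omega)\to\VV^mX(\Omega)\to L^\infty(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:classical}]
Let $X=L^p$, which satisfies \eqref{super} if $mp>n$. By Theorems~\ref{T:main} and~\ref{T:single}, it suffices to identify conditions \eqref{strong} and \eqref{weak}. Put $b_j=2^{j/(mp)}\ell_j$. Then
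\[
b_j^{mp}=\frac{2^{-j(m-1)}}{\nu_j^m},\qquad2^{\frac j{mp}}L_j=\sum_{k\ge0}2^{-\frac k{mp}}b_{j+k}.
\]
By Lemma~\ref{L:discrete}, \eqref{weak} holds if and only if $(b_j)$ is bounded, which is \eqref{Lp-weak}. Next, \eqref{Psi} and the inequality $\ell_j\ge\ell_{j-1}/2$ give
\[
c\,2^j\ell_{j-1}^m\le\frac{\Psi^{m-1}}I\le2^jL_j^m\qquad\text{on }J_j,\quad j\ge3.
\]
By Young's convolution inequality, $\Psi^{m-1}/I\in L^{p'}(0,1)$ if and only if $\sum_jb_j^{mp'}<\infty$. Since $\nu$ is monotone, this is equivalent to \eqref{Lp-strong}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sieve}]
We use finely perforated walls, as in the Neumann sieve of homogenization theory. Stack cubes $Q_k$ of side $2^{-k}$, $k\ge1$, on top of $Q_0$. Let $\Gamma_k$ be the door between $Q_{k-1}$ and $Q_k$. Fix $\delta_k$ such that
\[
0<\delta_k<\min\{\mathcal H^{n-1}(\Gamma_k),\varepsilon(2^{-n(k+1)})\}.
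\]
Divide $\Gamma_k$ into $N_k^{n-1}$ equal $(n-1)$-dimensional cubes. Let $O_k$ be the union of equal, relatively open, concentric subcubes, of total area $\delta_k$. Define
\[
\Omega=Q_0\cup\bigcup_{k\ge1}(Q_k\cup O_k).
\]
The set $\bigcup_{i\ge k}Q_i$ has measure $2^{-nk}|\Omega|$ and relative perimeter $\delta_k$. Hence, after rescaling, $I_\Omega(s)\le\varepsilon(s)$ for $s\le2^{-n}$, whatever the numbers $N_k$ are.

We now choose $N_k$. Let $q_k=1+1/k$ and $Q\in\{Q_{k-1},Q_k\}$. As $N_k\to\infty$, the functions $\chi_{O_k}/\delta_k$ converge weakly$^*$ in $L^\infty(\Gamma_k)$ to $1/\mathcal H^{n-1}(\Gamma_k)$. The trace operator from $W^{1,q_k}(Q)$ into $L^1(\Gamma_k)$ is compact. So we can fix $N_k$ such that the mean values of traces satisfy
\[
|v_{O_k}-v_{\Gamma_k}|\le\|\nabla v\|_{L^{q_k}(Q)}\qquad\text{for }v\in W^{1,q_k}(Q),
\]
for both choices of $Q$.

Let $1<p<n$. The trace and Poincar\'e inequalities give, by scaling, $|v_{\Gamma_k}-v_Q|\le C2^{k(n/p-1)}\|\nabla v\|_{L^p(Q)}$. Hence
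\[
|v_{O_k}-v_Q|\le C2^{k(\frac np-1)}\|\nabla v\|_{L^p(Q)}
\]
whenever $q_k\le p$. After enlarging $C$, this also holds for the finitely many other $k$, by the boundedness of the trace operator. If $u\in\VV^1L^p(\Omega)$, its traces from $Q_{k-1}$ and $Q_k$ agree on $O_k$. Summing a geometric series, we obtain
\[
|u_{Q_k}-u_{Q_0}|\le C2^{k(\frac np-1)}\|\nabla u\|_{L^p(\Omega)}=C\kappa(2^{-nk})^{-\frac1p}\|\nabla u\|_{L^p(\Omega)}.
\]
Thus \eqref{means} holds with $\nu=\kappa$ for all $Q_k$ with $nk\le j$. The other cubes have total measure at most $2^{-j}$. The conclusion follows from Lemma~\ref{L:cubes}.
\end{proof}

\end{document}
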